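\documentclass[12pt]{amsart}
\usepackage{amssymb,euscript,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eE}{\EuScript{E}}
\newcommand{\eF}{\EuScript{F}}
\newcommand{\dbU}{\dot{\mathbf U}}
\newcommand{\dbB}{\dot{\mathbf B}^{(p)}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\Flag}{\mathsf{Flag}}
\DeclareMathOperator{\Hom}{Hom}
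\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Comparison of canonical bases for Kac--Moody algebras and their categorical actions}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
The $p$-canonical bases of $\dot U(\mathfrak{sl}_n)$ and the Schur algebra are known to be compatible. We extend this to every symmetrizable Kac--Moody algebra and every graded categorical action with weights bounded above, in any characteristic. An indecomposable 1-morphism breaks into exactly one summand for each block of a certain weight category, and different 1-morphisms have no summand in common. No fullness is needed. In particular, the summands of induction and restriction bimodules over cyclotomic KLR algebras give the $p$-canonical basis of a generalized $q$-Schur algebra. The statement is false without the bound on weights.
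\end{quote}
}
\bigskip

\section{Introduction}

An algebra which is the Grothendieck group of an additive category has a preferred basis, given by the indecomposable objects. A functor between two such categories need not respect these bases, since it can break an indecomposable object into pieces.

Webster \cite{WebSchur} proved that this never happens for the projection $\dbU(\mathfrak{sl}_n)\to S_q(d,n)$ to the $q$-Schur algebra: the $p$-canonical basis vectors which survive map bijectively to the $p$-canonical basis of $S_q(d,n)$. For Lusztig's basis, this goes back to Schiffmann and Vasserot \cite{SV}. Webster's method is to show that the 2-functor of Khovanov and Lauda to the flag category becomes full once some bubbles are adjoined.

Fullness is a lot to ask of a categorical action. It forces the center of each weight category to be generated by tautological classes, which is false for some actions and difficult to check for others. We'll show that the comparison of bases needs neither fullness, nor flag varieties, nor type A. Our setting is the following.
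\begin{itemize}
\item $\fg$ is any symmetrizable Kac--Moody algebra, and $\tU$ is the 2-category categorifying its modified quantum group $\dbU$, over a field $\K$ of characteristic $p\geq 0$. Its indecomposable 1-morphisms give the {\bf $p$-canonical basis} $\dbB$.
\item $\Phi\colon\tU\to\cB$ is any graded $\K$-linear 2-functor. We write $Z_\nu$ for the graded endomorphism ring of $\Phi(1_\nu)$, and $\Pi$ for the set of weights with $Z_\nu\neq0$. For a categorical action, $\cB$ consists of functors and {\em all} natural transformations, so $Z_\nu$ is the center of a weight category.
\item We call $\Phi$ {\bf admissible} if only finitely many elements of $\Pi$ lie above any given weight, and the bubbles of positive degree map into the radical of $Z_\nu$. The second condition is automatic if the grading of $Z_\nu$ is bounded below.
\end{itemize}

\begin{itheorem}\label{A}
Let $\Phi$ be admissible. Assume that each non-zero $Z_\nu$ is bounded below, with a local ring in degree $0$. Then the summands of the 1-morphisms $\Phi u$ form a 2-category whose Grothendieck group is the generalized $q$-Schur algebra $S_q(\Pi)$. The projection $\phi\colon\dbU\to S_q(\Pi)$ sends $\dbB\setminus\ker\phi$ bijectively to the indecomposable summands, taken up to shift.
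\end{itheorem}

For an action on modules over finite dimensional graded algebras, the locality assumption says that each weight category is a single block. This is necessary, since $1_\nu$ is a basis vector. Without it, we can still say exactly how each 1-morphism decomposes.

\begin{itheorem}\label{B}
Let $\Phi$ be admissible, and let $b$ be an indecomposable 1-morphism with $\Phi b\neq0$. Then $b$ lies in the two-sided cell of $1_\la$ for a unique dominant weight $\la$, and
\[\END(\Phi b)/\rad\;\cong\; Z_\la/\rad .\]
If $v$ is indecomposable and not a shift of $b$, then every 2-morphism between $\Phi b$ and $\Phi v$ is radical.
\end{itheorem}

For finite dimensional algebras, this says that $\Phi b$ has one indecomposable summand for each block of weight $\la$, and that no summand is repeated or shared with another $\Phi v$. The theorem itself puts no finiteness condition on the 2-morphism spaces of $\cB$.

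Webster's comparison of bases is Theorem \ref{A} for the flag category, where $Z_\nu$ is the cohomology of a partial flag variety. The flag category has an analogue for each $\fg$ and each highest weight, and the theorem applies to all of them.

\begin{itheorem}\label{C}
For every dominant weight $\La$, the action on the cyclotomic KLR algebras $R^\La$ satisfies the hypotheses of Theorem \ref{A}, with $\Pi$ the set of weights of $V(\La)$. Thus the indecomposable summands of tensor products of induction and restriction bimodules are indexed by $\dbB\setminus\ker\phi$.
\end{itheorem}

The closest earlier result beyond \cite{WebSchur} is that of Kildetoft and Mazorchuk \cite{KM}: in type A, an indecomposable projective functor restricts to an indecomposable functor, or zero, on the regular block of parabolic category $\mathcal O$. Stroppel \cite{Str} had proved this for maximal parabolics. The proof in \cite{KM} relies on the positivity of the Koszul grading, and so on characteristic $0$. Webster's method has also been carried over to a quantum symmetric pair \cite{BSWW}.

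Our argument borrows three ideas. The downward induction on weights, using adjunction to reach identity 1-morphisms, comes from the first proof of fullness in \cite{WebSchur} and from Rouquier's Jordan--H\"older series \cite[\S 5]{Rou}. Working one two-sided cell at a time follows \cite{MM,KM}. Detecting summands by a composition pairing is the method of intersection forms \cite{JMW}. The new point is that in each cell, all the additional 2-morphisms come from a single base change along a central subring, and such a base change cannot alter the pairing.

One would like to drop admissibility altogether, but Examples \ref{ex:level0} and \ref{ex:generic} show that neither half of it can be omitted. We do not prove that the 2-functor of Theorem \ref{C} is full; see Remark \ref{rem:center}.

\section{Background}

\subsection{Radicals}

All categories are additive, $\K$-linear and graded. We put
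\[\HOM(x,y)=\bigoplus_k\Hom(x,y\langle k\rangle),\qquad \END(x)=\HOM(x,x).\]
Elements, ideals and modules are understood to be homogeneous. We allow the shift to be trivial, so ungraded categories are included.

A morphism $f\colon x\to y$ is {\bf radical} if $1-gf$ is invertible for every $g\colon y\to x$ of the opposite degree. The radical morphisms span an ideal, which in $\END(x)$ is the graded Jacobson radical. Moreover, $f$ is radical if and only if every $gf$ is radical, if and only if every $fg$ is radical. We'll use two standard facts about graded rings.
\begin{itemize}
\item[(R1)] If $R\to R'$ is surjective with kernel in $\rad R$, then $\rad R$ is the preimage of $\rad R'$.
\item[(R2)] If $R$ is an algebra over a commutative ring $A$, finitely generated as a module, then $(\rad A)R\subset\rad R$. This is Nakayama's lemma applied to the simple $R$-modules.
\end{itemize}
The rings $Z_\nu$ are commutative by the interchange law. If $Z_\nu$ is bounded below, its elements of negative degree are nilpotent, so all its elements of non-zero degree are radical.

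\subsection{Categorified $\fg$}

Let $\fg$ have finitely many simple roots $\al_i$ and weight lattice $X$. We take both the simple roots and the simple coroots to be linearly independent. Write $\nu^i=\al_i^\vee(\nu)$, and $\nu\leq\nu'$ if $\nu'-\nu$ is a sum of simple roots. Let $\dbU$ be the modified quantum group over $\Z[q,q^{-1}]$, and $V(\la)$ the simple module over $\Q(q)$ with dominant highest weight $\la$.

Let $\tU$ be the idempotent completion of the 2-category of \cite{KL,Rou,Bru}, for any homogeneous choice of its parameters. We need only the following properties; see \cite[\S 3]{KL} and \cite[\S 5]{WebCB}.
\begin{itemize}
\item[(U1)] The objects are the weights. Every 1-morphism is a summand of a finite sum of shifted words in $\eE_i\colon\nu\to\nu+\al_i$ and $\eF_i\colon\nu\to\nu-\al_i$. Every 1-morphism has a left and a right adjoint, and both adjoints of $\eE_i$ are shifts of $\eF_i$.
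\item[(U2)] We have $\eE_i\eF_j\cong\eF_j\eE_i$ for $i\neq j$. If $\nu^i\geq0$, then $\eE_i\eF_i1_\nu$ is the sum of $\eF_i\eE_i1_\nu$ and $\nu^i$ shifted copies of $1_\nu$. If $\nu^i\leq0$, then $\eF_i\eE_i1_\nu$ is the sum of $\eE_i\eF_i1_\nu$ and $-\nu^i$ such copies.
\item[(U3)] The algebra $\END(1_\nu)$ is generated by bubbles of positive degree. For a word in the $\eF_i$ with distinct labels, the endomorphisms are generated by these bubbles and by dots, also of positive degree. So such a word is indecomposable.
\item[(U4)] The morphism categories are Krull--Schmidt, and $\END(b)/\rad=\K$ for each indecomposable $b$.
\end{itemize}

There is a surjection from $\dbU$ to the split Grothendieck group $K(\tU)$ \cite{KL}. It is an isomorphism when the symmetrizing integers are invertible in $\K$, and so always in symmetric type \cite{WebUnf}. We identify the two. In the remaining cases one should read $K(\tU)$ for $\dbU$, since we never use injectivity.

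The basis $\dbB$ consists of the self-dual indecomposables, one from each class up to shift. It is also called the orthodox basis, and it is Lusztig's canonical basis in type ADE when $p=0$ \cite{WebCB}.

\begin{definition}
For a set of weights $S$, let $\cI_S$ be the class of summands of finite sums of composites $P1_\nu Q$ with $\nu\in S$.

An indecomposable $b$ has {\bf highest weight} $\la$ if $\la$ is dominant and $b$ lies in the two-sided cell of $1_\la$. That is, $b$ is a summand of some $P1_\la Q$, and $1_\la$ is a summand of some $P'bQ'$.
\end{definition}

\subsection{The flag category and the Schur algebra}

Fix a dominant weight $\La$, and let $R^\La_\nu$ be the cyclotomic KLR algebra of weight $\nu$. This is a finite dimensional graded algebra. Let $\Flag_\La$ be the 2-category of graded bimodules generated by the induction and restriction bimodules under tensor products, shifts, sums and summands, with all bimodule maps as 2-morphisms.

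\begin{theorem}[\cite{KK,WebKnot}]\label{thm:cyclotomic}
There is a 2-functor $\Phi_\La\colon\tU\to\Flag_\La$ sending $\eF_i$ to induction and $\eE_i$ to restriction, up to shift. The resulting action on the Grothendieck group of projective $R^\La$-modules, taken over $\Q(q)$, is $V(\La)$.
\end{theorem}

In particular, $R^\La_\nu\neq0$ exactly when $\nu$ is a weight of $V(\La)$.

\begin{lemma}\label{lem:hw}
If $b$ has highest weight $\la$ and lies in $\cI_{\{\nu\}}$, then $\nu\leq\la$. In particular, the highest weight is unique when it exists.
\end{lemma}
\begin{proof}
The hypotheses give $1_\la\in\cI_{\{\nu\}}$. Since $\Phi_\la(1_\la)\neq0$, we must have $\Phi_\la(1_\nu)\neq0$. So $\nu$ is a weight of $V(\la)$.
\end{proof}

Now let $\Pi$ be a Weyl-invariant set of weights, with finitely many elements above any given weight. Let $S$ be the quotient of $\dbU\otimes\Q(q)$ by the idempotents $1_\nu$ with $\nu\notin\Pi$. The {\bf generalized $q$-Schur algebra} $S_q(\Pi)$ is the image of the map $\phi\colon\dbU\to S$; in finite type, see \cite{Doty}. The following is a version for $\dbB$ of a fact which is familiar for Lusztig's basis \cite[Ch.~29]{Lus}.

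\begin{lemma}\label{lem:schur}
The kernel of $\phi$ is spanned by the elements of $\dbB$ lying in $\cI_{X\setminus\Pi}$.
\end{lemma}
\begin{proof}
Their span is an ideal which contains the $1_\nu$ with $\nu\notin\Pi$, and the quotient by it is torsion-free. So it contains $\ker\phi$.

For the converse, consider the module $S1_\mu$. Its weights lie in $\Pi$, so each vector is killed by all sufficiently long products of the $E_i$. By Weyl invariance, the $F_i$ act locally nilpotently too. By complete reducibility \cite[6.2.2--3]{Lus}, $S1_\mu$ is a sum of modules $V(\la)$ with all weights in $\Pi$. For such $\la$, the 2-functor $\Phi_\la$ kills $\cI_{X\setminus\Pi}$. So the class of any 1-morphism in $\cI_{X\setminus\Pi}$ acts by zero on each $S1_\mu$, and lies in $\ker\phi$.
\end{proof}

\section{Fullness modulo the radical}

We'll prove Theorem \ref{B} in the following form, which also determines when $\Phi b$ vanishes.

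\begin{theorem}\label{main}
Let $\Phi$ be admissible and $b$ indecomposable. If $b\in\cI_{X\setminus\Pi}$, then $\Phi b=0$. Otherwise $b$ has a highest weight $\la\in\Pi$, and:
\begin{enumerate}
\item $\END(\Phi b)/\rad\cong Z_\la/\rad$ as graded rings. In particular, $\Phi b\neq0$.
\item If $v$ is indecomposable and not a shift of $b$, then all 2-morphisms $\Phi b\to\Phi v$ and $\Phi v\to\Phi b$ are radical.
\end{enumerate}
\end{theorem}

Let us first deduce the comparison of bases.

\begin{proof}[Proof of Theorem \ref{A}]
Under our assumptions, $Z_\la/\rad$ is a field in degree $0$ for each $\la\in\Pi$. By (1), each non-zero $\Phi b$ has a local ring of degree $0$ endomorphisms, and is not isomorphic to a non-trivial shift of itself. By (2), these 1-morphisms are pairwise non-isomorphic, even up to shift.

By the Krull--Schmidt theorem, every summand of every $\Phi u$ is a sum of their shifts. So the Grothendieck group of these summands is the quotient of $\dbU$ by the span of the basis vectors in $\cI_{X\setminus\Pi}$, and the remaining basis vectors map bijectively to the indecomposables.

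Finally, if $m=\nu^i\geq0$, then (U2) shows that $1_\nu$ is a summand of a shift of $\eE_i^m\eF_i^m1_\nu$. This word passes through $s_i\nu$. The case $\nu^i\leq0$ is symmetric. Thus $\Pi$ is Weyl-invariant, and Lemma \ref{lem:schur} identifies the quotient with $S_q(\Pi)$.
\end{proof}

To prove Theorem \ref{main}, we may replace $\cB$ by the 2-category with the same objects and 1-morphisms as $\tU$, and with 2-morphism spaces $\HOM_\cB(\Phi u,\Phi v)$. We do so, and omit $\Phi$ from the notation.

For a set of weights $T$, let $\tU_T$ and $\cB_T$ be the quotients of $\tU$ and $\cB$ by the 2-morphisms which factor through a member of $\cI_T$. These are again 2-categories, and $\Phi$ induces a 2-functor between them.

For the next two lemmata, fix $T$ and a weight $\la$ such that $\la+\al_i\in T$ for all $i$.

\begin{lemma}\label{lem:sort}
Every indecomposable 1-morphism $\la\to\la$ of $\tU$ is a shift of $1_\la$ or lies in $\cI_T$. Thus every 1-morphism $\la\to\la$ is isomorphic in $\tU_T$, and so in $\cB_T$, to a finite sum of shifts of $1_\la$.
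\end{lemma}
\begin{proof}
Choose a shortest word having a shift of our indecomposable as a summand. By (U2), exchanging an adjacent $\eE_i$ and $\eF_j$ changes the word only by adding or removing shorter words as summands. So by Krull--Schmidt, we may assume that all the $\eE$'s stand to the right of all the $\eF$'s. The word has weight $0$. If it is not empty, it therefore ends in some $\eE_i1_\la$, and passes through $\la+\al_i\in T$.
\end{proof}

Put
\[C=\END_{\tU_T}(1_\la),\qquad A=\END_{\cB_T}(1_\la).\]
Let $b$ be a summand of a composite $PQ=P1_\la Q$. For $z$ in $C$ or $A$, write $z_{PQ}$ for the horizontal composite $\id_P\cdot z\cdot\id_Q$.

\begin{lemma}\label{lem:base}
\hfill
\begin{enumerate}
\item In both $\tU_T$ and $\cB_T$, the element $z_{PQ}$ is central in $\END(PQ)$. So it restricts to a central element $z_b\in\END(b)$.
\item For every $v$, the $C$-module $\HOM_{\tU_T}(b,v)$ is finitely generated, and $f\otimes z\mapsto f\circ z_b$ is an isomorphism
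\[\HOM_{\tU_T}(b,v)\otimes_CA\;\cong\;\HOM_{\cB_T}(b,v).\]
The same holds for $\HOM(v,b)$, with $f\otimes z\mapsto z_b\circ f$.
\end{enumerate}
In particular, $\END_{\cB_T}(b)\cong\END_{\tU_T}(b)\otimes_CA$ as algebras.
\end{lemma}
\begin{proof}
Let $P^R$ be the right adjoint of $P$, and $Q^L$ the left adjoint of $Q$. In both $\tU_T$ and $\cB_T$, adjunction gives an isomorphism
\begin{equation}\label{eq:adj}
\HOM(PQ,v)\cong\HOM(1_\la,P^RvQ^L),
\end{equation}
compatible with $\Phi$. By the interchange law, precomposition with $z_{PQ}$ on the left corresponds to precomposition with $z$ on the right. By Lemma \ref{lem:sort}, the right side is a free module over $C$, or over $A$, with the same finite basis in both cases. This proves the first half of (2) with $PQ$ in place of $b$. The opposite adjunctions give the second half.

Now take $v=PQ$ in \eqref{eq:adj}. Each of $P^RP$ and $QQ^L$ is a sum of shifts of $1_\la$. So the right side is spanned by the horizontal composites of a 2-morphism $1_\la\to P^RP$ with a 2-morphism $1_\la\to QQ^L$. On the left side, these are the horizontal composites of an endomorphism of $P$ with an endomorphism of $Q$. They commute with $z_{PQ}$ by the interchange law, which proves (1).

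In particular, $z_{PQ}$ commutes with the idempotent of $\tU$ which cuts out $b$. So (2) passes from $PQ$ to $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call a set of weights {\bf allowed} if it has the form $S=(X\setminus\Pi)\cup S'$, where $S'\subset\Pi$ is finite and contains every element of $\Pi$ lying above one of its members. By admissibility, each weight lies in an allowed set. So each $b$ lies in $\cI_S$ for some allowed $S$.

We prove the theorem for the indecomposables in $\cI_S$ by induction on $|S'|$. If $S'$ is empty, they all map to $0$. Otherwise, choose a minimal $\la\in S'$ and put $T=S\setminus\{\la\}$. This set is allowed and contains every $\la+\al_i$. Let $b$ be an indecomposable in $\cI_S$ but not in $\cI_T$. Then $b$ is a summand of some $P1_\la Q$, and consequently $1_\la\notin\cI_T$.

\smallskip
{\em Step 1: $b$ has highest weight $\la$.}
If $\la^i<0$, then a shift of $1_\la$ is a summand of $\eF_i\eE_i1_\la\in\cI_T$. So $\la$ is dominant. Since $b\notin\cI_T$, it is non-zero in $\tU_T$, and hence $\HOM_{\tU_T}(PQ,b)\neq0$. By \eqref{eq:adj}, we have $P^RbQ^L\notin\cI_T$. By Lemma \ref{lem:sort}, this composite has a shift of $1_\la$ as a summand.

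\smallskip
{\em Step 2: we may compute in $\cB_T$.}
Let $c$ be either $b$ or $1_\la$. The kernel of
\[\END_\cB(c)\to\END_{\cB_T}(c)\]
is spanned by composites $c\to c'\to c$ with $c'\in\cI_T$ indecomposable. Since $c\notin\cI_T$, it is not a shift of $c'$. So these composites are radical, by the inductive hypothesis for $c'$.

By (R1), an element of $\END_\cB(c)$ is radical if and only if its image is, and the two rings have the same quotient by the radical. For $c=1_\la$, this gives $Z_\la/\rad\cong A/\rad A$. It also shows that the ideal $C_+\subset C$ generated by the bubbles of positive degree maps into $\rad A$. Note that $C/C_+=\K$ by (U3).

\smallskip
{\em Step 3: proof of (1).}
Let $E=\END_{\tU_T}(b)$. This is a non-zero quotient of $\END_\tU(b)$, so $E/\rad E=\K$ by (U4). The map $E\to\K$ kills $C_+$ for reasons of degree. Using Lemma \ref{lem:base}, we obtain a surjective homomorphism
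\[\pi\colon\END_{\cB_T}(b)=E\otimes_CA\longrightarrow\K\otimes_C(A/\rad A)=A/\rad A .\]

We claim that $\ker\pi$ is the radical. The algebra $E\otimes_CA$ is a finitely generated $A$-module, so by (R2) the ideal generated by $\rad A$ is radical. The quotient by this ideal is
\[(E/C_+E)\otimes_\K(A/\rad A).\]
The algebra $E/C_+E$ is finite dimensional, so its radical is nilpotent. Thus the image of $\ker\pi$ in this quotient is nilpotent, and $\ker\pi$ is contained in the radical. The reverse inclusion holds because $A/\rad A$ has zero radical. Together with Step 2, this proves (1).

\smallskip
{\em Step 4: proof of (2).}
Let $v$ be indecomposable and not a shift of $b$. Take 2-morphisms $f\colon b\to v$ and $g\colon v\to b$ in $\cB$. By Lemma \ref{lem:base}, in $\cB_T$ we can write
\[f=\sum_k f_k\circ(z_k)_b,\qquad g=\sum_l (z'_l)_b\circ g_l,\]
where $f_k,g_l$ are 2-morphisms of $\tU$ and $z_k,z_l'\in A$. Each $g_lf_k$ is radical in $\tU$, since it factors through $v$, and so it maps to $0$ in $E/\rad E$. Hence
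\[\pi(gf)=\sum_{k,l}\pi(g_lf_k\otimes z'_lz_k)=0.\]
By Steps 2 and 3, $gf$ is radical in $\END_\cB(b)$. Since $f$ and $g$ were arbitrary, both are radical.
\end{proof}

The same induction shows what $\Phi$ lacks in order to be full. This is the reduction used in the first proof of fullness in \cite{WebSchur}, stated in our generality.

\begin{proposition}\label{prop:full}
Let $\Phi$ be admissible. Then the 2-morphisms between the 1-morphisms $\Phi u$ are generated, under linear combinations and both compositions, by the image of $\Phi$ and the rings $Z_\la$ with $\la$ dominant.
\end{proposition}
\begin{proof}
We show that the 2-morphisms to or from each indecomposable $b\in\cI_S$ are so generated, by the induction above. By Lemma \ref{lem:base}, this holds modulo the 2-morphisms which factor through $\cI_T$. Each of those is a sum of composites of two 2-morphisms covered by the inductive hypothesis.
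\end{proof}

Next, we check that both halves of admissibility are needed.

\begin{example}\label{ex:level0}
Take $\fg=\widehat{\mathfrak{sl}}_4$ and $p=0$. Mackaay and Thiel \cite{MT} construct a 2-functor from a deformation of $\tU$ over $\K[y]$ to bimodules over the rings $\K[y,x_1,x_2,x_3]^{S_a}$. Here $a$ runs over the compositions of $3$ with four parts. For $i=1,2,3$, the bimodule for $\eF_i$ moves a variable from part $i$ to part $i+1$, as in the equivariant flag category. The bimodule for $\eF_4$ moves a variable from the last part to the first, and shifts it by $\pm y$.

Set $y=0$, and send each weight of level $0$ to the composition it determines, if there is one. Every $Z_\nu$ is then zero or a polynomial ring, but $\Pi$ is stable under adding the imaginary root. Let $\nu$ correspond to $(3,0,0,0)$. By (U3), the 1-morphism $b=\eF_4\eF_3\eF_2\eF_11_\nu$ is indecomposable. Its image is $\K[x_1,x_2,x_3]^{S_2\times S_1}$, with the symmetric polynomials acting in the same way on both sides. This is a sum of three shifted copies of the regular bimodule. So the conclusions of Theorems \ref{A} and \ref{B} both fail.
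\end{example}

\begin{example}\label{ex:generic}
Take the equivariant flag category for $n=d=2$, forget the grading, and specialize the symmetric polynomials at $(x_1,x_2)=(0,1)$. The rings attached to the three weights become $\K$, $\K\times\K$ and $\K$. The set $\Pi$ is finite, but the bubbles are no longer all radical. The 1-morphism $\eF1_{(2,0)}$ has highest weight $(2,0)$, where $Z=\K$. Its image $\K\times\K$ has two summands.
\end{example}

\section{Cyclotomic quotients}

Fix $\La$, and let $V=V(\La)$, with set of weights $\Pi$. For the 2-functor $\Phi_\La$, the ring $Z_\nu$ is the center of $R^\La_\nu$, which is finite dimensional. So $\Phi_\La$ is admissible, and Theorem \ref{C} will follow once we know that each non-zero $R^\La_\nu$ is a single block. This was conjectured, and proved in special cases, in \cite{SVV,HS}. Theorem \ref{main} reduces it to the combinatorics of $\Pi$.

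For a sum of simple roots $\gamma$, let $\supp\gamma$ be the set of vertices of the Dynkin diagram which occur in it.

\begin{lemma}\label{lem:weights}
Let $\nu<\xi$ be elements of $\Pi$.
\begin{enumerate}
\item There is a $k\in\supp(\xi-\nu)$ with $\nu^k<0$ or $\xi^k>0$.
\item There is a $j\in\supp(\xi-\nu)$ with $\nu+\al_j\in\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (1) fails. Let $D$ be a connected component of $\supp(\xi-\nu)$, and let $\gamma$ be the part of $\xi-\nu$ supported on $D$. We use the invariant form.

For $k\in D$, we have $(\gamma,\al_k)=(\xi-\nu,\al_k)\leq0$. For $k\notin D$, we also have $(\gamma,\al_k)\leq0$, with strict inequality if $k$ is adjacent to $D$. Write $\xi=\La-\beta$. Since $\xi^k\leq 0$ on $D$,
\[0\geq(\gamma,\xi)=(\gamma,\La)+\bigl(-(\gamma,\beta)\bigr).\]
Both terms on the right are non-negative, so both vanish. Thus $\La^k=0$ for all $k\in D$, and no vertex of $\supp\beta$ outside $D$ is adjacent to $D$.

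It follows that $D$ is a connected component of $\supp(\La-\nu)$. In a monomial of weight $\nu-\La$ in the $F_k$, the letters from $D$ therefore commute with all the others. Each of them kills the highest weight vector. So $V_\nu=0$, a contradiction.

For (2), we induct on the height of $\xi-\nu$. Take $k$ as in (1). If $\nu^k<0$, then $j=k$ works. If $\xi^k>0$, then $\xi-\al_k\in\Pi$. Either this weight is $\nu$ and $j=k$ works, or we apply the inductive hypothesis to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We show by downward induction on $\mu\in\Pi$ that $Z_\mu$ is local. We have $Z_\La=\K$. Let $\mu<\La$.

If $\mu$ is not dominant, then $1_\mu$ has highest weight $\la>\mu$ by Lemma \ref{lem:hw}. Theorem \ref{main} gives $Z_\mu/\rad\cong Z_\la/\rad$, and we are done. So assume that $\mu$ is dominant, and suppose that $\epsilon\in Z_\mu$ is an idempotent other than $0$ and $1$. Put
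\[J=\{i\mid\mu+\al_i\in\Pi\}.\]

For $i\in J$, the operator $F_i$ is injective on $V_{\mu+\al_i}$, so the bimodule $\Phi_\La(\eF_i1_{\mu+\al_i})$ is non-zero. The 1-morphism $\eF_i1_{\mu+\al_i}$ is indecomposable by (U3), and its highest weight is at least $\mu+\al_i$ by Lemma \ref{lem:hw}. By Theorem \ref{main} and the inductive hypothesis, this bimodule is indecomposable. So $\epsilon$ acts on it by $0$ or by $1$, which gives a partition $J=J_0\sqcup J_1$.

As a left module, $R^\La_\mu$ is the sum of these bimodules, up to shifts. Hence neither $J_0$ nor $J_1$ is empty. If $i$ and $j$ lie in different parts, there are no maps between modules in the images of $\eF_j$ and $\eF_i$. By adjunction,
\begin{equation}\label{eq:zero}
E_jF_iV_{\mu+\al_i}=0 .
\end{equation}
We'll find a pair for which this fails.

Choose $\xi\in\Pi$ minimal such that $\xi>\mu$ and $\supp(\xi-\mu)$ meets both $J_0$ and $J_1$. There is such a weight, since $\La$ has these two properties. As $\mu$ is dominant, Lemma \ref{lem:weights}(1) gives $i\in\supp(\xi-\mu)$ with $\xi^i>0$. Then $\xi-\al_i\in\Pi$. By minimality, the set
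\[D=\supp(\xi-\al_i-\mu)\]
misses one of the two parts, say $J_0$. Thus $i\in J_0$, we have $i\notin D$, and $D$ meets $J_1$.

Now apply Lemma \ref{lem:weights}(2) to $\mu+\al_i<\xi$. We obtain $j\in D$ with $\xi'=\mu+\al_i+\al_j\in\Pi$. The difference $\xi-\xi'$ is a sum of simple roots other than $\al_i$, so $(\xi')^i\geq\xi^i>0$. Hence $F_i$ is injective on $V_{\xi'}$. In particular $\mu+\al_j\in\Pi$, so $j\in J\cap D\subset J_1$.

By the representation theory of $\mathfrak{sl}_2$, the map $E_j\colon V_{\mu+\al_i}\to V_{\xi'}$ is injective or surjective. It is therefore non-zero. So $E_jF_i=F_iE_j$ is non-zero on $V_{\mu+\al_i}$, contradicting \eqref{eq:zero}.
\end{proof}

This has two further consequences.

First, the tensor product algebras $T^{\underline\la}$ of \cite{WebKnot} are finite dimensional and carry an action of $\tU$. They have the double centralizer property with respect to $R^\La$, where $\La$ is the sum of the highest weights of the factors. So their centers are those of the $R^\La_\nu$, and Theorem \ref{A} applies to them in every type and characteristic. For fundamental weights of $\mathfrak{sl}_n$ over $\mathbb C$, their module categories are blocks of parabolic category $\mathcal O$, which is the setting of \cite{KM}.

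Second, the central elements of non-zero degree in $R^\La_\nu$ are nilpotent, so Theorem \ref{B} still applies after we forget the grading. For $p>0$, take $\fg=\widehat{\mathfrak{sl}}_p$ and $\La=\La_0$. The algebras $R^\La_\nu$ are then the blocks of the symmetric groups \cite{BK}. So the indecomposable summands of the bimodules $\K S_a\otimes_{\K S_c}\K S_{a'}$ are images of elements of $\dbB$, with different elements giving non-isomorphic bimodules. Their multiplicities can be read off by expanding monomials in $\dbB$.

\begin{remark}\label{rem:center}
By Proposition \ref{prop:full}, $\Phi_\La$ becomes full after adjoining the symmetric polynomials in the dots, provided that these fill the center of each $R^\La_\nu$. This is the center conjecture. It is known in simply laced finite type in characteristic $0$ \cite{SVV}, and in affine type A in most characteristics \cite{HMSW}. We do not address it here, and none of the results above depend on it.
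\end{remark}

\end{document}
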